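\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Occupation times of an arbitrary L\'evy process]{Joint distribution of an arbitrary L\'evy process and its occupation times of intervals}
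\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any real L\'evy process, and cut the line into finitely many intervals. We determine the joint law of $X_t$ and the times spent in these intervals up to time $t$. It is the sum of a series indexed by nearest-neighbour walks on the cut points. The transform of each term is an explicit product of Wiener--Hopf factors and indicators, and the series converges in total variation faster than geometrically. In particular, the problem solved by Gu\'erin and Renaud for spectrally negative processes is solved with no assumption on the jumps. We also give a finite formula in terms of scale functions when the positive jumps have a rational transform, and prove that no other process has a formula of that shape. Step options are treated as an application.
\end{abstract}

\maketitle

\textit{Keywords:} Occupation times; L\'evy processes; Wiener--Hopf factorization; Scale functions; Step options

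\tableofcontents

\section{Introduction}

Exact results on occupation times go back to L\'evy's arcsine law: the proportion of $[0,t]$ that a standard Brownian motion spends below zero has density $1/(\pi\sqrt{u(1-u)})$ on $(0,1)$. For half-lines, explicit results are known for general L\'evy processes \cite{Gusak,Dassios}. Wu, Zhou and Yu \cite{WZY} expressed the joint law of the process and its time below a level, at an exponential time, through Wiener--Hopf factors. They exclude only compound Poisson processes.

For bounded intervals, the known formulas restrict the jumps. Gu\'erin and Renaud \cite[Theorem 1]{GR} computed
\begin{equation}\label{eq:GR}
\int_0^\infty \ee^{-pt}\,\E_x\Big[\ee^{-q\int_0^t \ind_{(a,b)}(X_s)\dd s};\,X_t\in\dd y\Big]\dd t
\end{equation}
in terms of scale functions when $X$ is spectrally negative. Their theorem was extended to general weights by Li and Palmowski \cite{LP}, to additive functionals by Noba and P\'erez \cite{NP}, and to Markov additive processes in \cite{CKLP}. All these papers assume that there are no positive jumps. With jumps in both directions, occupation times of an interval have been obtained when the jumps on one or both sides are exponential, mixed-exponential or of rational transform; see \cite{Kadankova,CCW,AR,Ait}. We know of no such result for a general L\'evy process.

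Here we remove the restriction on the jumps, and we treat several intervals at once.
\begin{itemize}
\item Theorem~\ref{thm:main} gives, for every L\'evy process and every finite partition of $\R$ into intervals, the joint law of $X_t$ and all the occupation times, with an error bound in total variation at each fixed $t$.
\item Corollary~\ref{cor:interval} gives \eqref{eq:GR} for every L\'evy process, all $p>0$ and all $q>-p$. The formula is a geometric series of kernels, with a convergence rate that is uniform in $q\geq0$.
\item Theorem~\ref{thm:closed} is a finite formula for rational positive jumps, arbitrary negative jumps and general weights. Its one-dimensional case is the theorem of \cite{GR}. Theorem~\ref{thm:rank} shows that a formula of this shape forces the positive jumps to be rational.
\end{itemize}

Several ideas below have a history. Series of alternating one-sided problems were used for the two-sided \emph{exit} problem by Kemperman \cite{Kemperman}, Kadankov and Kadankova \cite{KK}, and Boyarchenko and Levendorski\u{\i} \cite{BL}. Fourati related that problem to scattering theory \cite{F1} and solved it for rational positive jumps \cite{F2}. The algebra of Corollary~\ref{cor:interval} is that of truncated Wiener--Hopf operators \cite{BS}, and sums over reflections in a layered medium go back to Bremmer \cite{Bremmer}. Our main new tool is a pathwise version of such a sum (Lemma~\ref{lem:path}). For each path the sum is finite, and its size is controlled independently of the killing rates.

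\subsection{Step options}

A step option \cite{Linetsky,DL} loses value at a given rate while the asset price $S_t=S_0\ee^{X_t}$ lies beyond a barrier. With several barriers, the payoff of the call is
\begin{equation}\label{eq:payoff}
\exp\Big(-\sum_{j=0}^m\rho_j\int_0^T\ind_{I_j}(X_s)\dd s\Big)\,(S_T-K)_+ ,
\end{equation}
where the intervals $I_j$ partition $\R$ and $\rho_j\geq0$. Its price is thus an integral against the law studied here. Common models for $X$, such as variance gamma or tempered stable processes, have infinitely many jumps in both directions. They are not covered by the results on bounded intervals quoted above.

\medskip
Section~\ref{sec:levy} collects what we need on L\'evy processes. Section~\ref{sec:main} contains the pathwise decomposition and the three theorems, and Section~\ref{sec:options} returns to options. Two technical lemmas and the proofs of the theorems are in the appendices.

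\section{L\'evy processes}\label{sec:levy}

Throughout, $X$ is an arbitrary real L\'evy process with L\'evy measure $\Pi$, and $\E[\ee^{\theta X_t}]=\ee^{t\psi(\theta)}$ for $\theta\in\mathrm{i}\R$. Monotone and compound Poisson processes are allowed. Under $\Prob_x$ the process starts at $x$, and $\Prob=\Prob_0$. We write $\overline X$ and $\underline X$ for its running supremum and infimum, and $\mathbf e_p$ for an independent exponential time of rate $p$.

\subsection{Potential measures}

Signed kernels $H(x,\dd y)$ act on bounded Borel functions and have norm $\|H\|=\sup_x|H|(x,\R)$. A bounded function acts by multiplication. A finite signed measure $\mu$ acts by $\mu f(x)=\int f(x+z)\mu(\dd z)$, and $\widehat\mu(\theta)=\int \ee^{\theta z}\mu(\dd z)$. Products, inverses and exponentials of measures are therefore taken in the sense of convolution, with unit $\delta=\delta_0$. Measures commute with each other, but not with indicators. If $B$ is an upper half-line, open or closed, then
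\begin{equation}\label{eq:tri}
\begin{aligned}
\ind_B\,\mu\,\ind_{B^c}&=0&&\text{if $\mu$ is carried by $[0,\infty)$},\\
\ind_{B^c}\,\mu\,\ind_{B}&=0&&\text{if $\mu$ is carried by $(-\infty,0]$}.
\end{aligned}
\end{equation}

For $p>0$, let $U_p=\int_0^\infty\ee^{-pt}\Prob(X_t\in\cdot)\dd t$, so that $\widehat U_p=1/(p-\psi)$. For a bounded Borel function $\omega$ with $\inf\omega>0$, put
\begin{equation}\label{eq:G}
G(x,\dd y)=\int_0^\infty\E_x\Big[\ee^{-\int_0^t\omega(X_s)\dd s};\,X_t\in\dd y\Big]\dd t .
\end{equation}
The Markov property gives the usual resolvent identities
\begin{equation}\label{eq:res}
U_p-G=U_p(\omega-p)G=G(\omega-p)U_p .
\end{equation}

\subsection{Wiener--Hopf factors}

For $p,\lambda>0$, define the finite signed measures
\[
\nu_{p,\lambda}=\int_0^\infty\frac{\ee^{-pt}-\ee^{-\lambda t}}{t}\,\Prob(X_t\in\cdot)\,\dd t,
\]
\[
\varphi^+_{p,\lambda}=\exp\big(\nu_{p,\lambda}|_{(0,\infty)}\big),\qquad
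\varphi^-_{p,\lambda}=\exp\big(\nu_{p,\lambda}|_{(-\infty,0]}\big).
\]
The measure $\varphi^+_{p,\lambda}$ is carried by $[0,\infty)$, the measure $\varphi^-_{p,\lambda}$ by $(-\infty,0]$, and $(\varphi^\pm_{p,\lambda})^{-1}=\varphi^\pm_{\lambda,p}$. By Frullani's integral, the transform of $\exp(\nu_{p,\lambda})$ is $(\lambda-\psi)/(p-\psi)$. Hence
\begin{equation}\label{eq:fact}
\varphi^+_{p,\lambda}\varphi^-_{p,\lambda}=\delta+(\lambda-p)U_p,\qquad
U_\lambda\,\varphi^+_{p,\lambda}\varphi^-_{p,\lambda}=U_p .
\end{equation}
The classical formulas for the Wiener--Hopf factors \cite[Section 45]{Sato} give
\begin{equation}\label{eq:extrema}
\frac{\widehat\varphi^{\,+}_{p,\lambda}(\theta)}{\widehat\varphi^{\,+}_{p,\lambda}(0)}=\frac{\E[\ee^{\theta\overline X_{\mathbf e_p}}]}{\E[\ee^{\theta\overline X_{\mathbf e_\lambda}}]},\qquad
\frac{\widehat\varphi^{\,-}_{p,\lambda}(\theta)}{\widehat\varphi^{\,-}_{p,\lambda}(0)}=\frac{\E[\ee^{\theta\underline X_{\mathbf e_p}}]}{\E[\ee^{\theta\underline X_{\mathbf e_\lambda}}]} .
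\end{equation}
These ratios also appear in \cite{WZY,BM}.

\subsection{Scale functions for rational positive jumps}\label{sec:rational}

We say that $X$ has \emph{rational positive jumps} if $\bar\pi=\Pi(0,\infty)$ is finite and $F(\theta)=\int_{(0,\infty)}\ee^{\theta z}\Pi(\dd z)$ is a rational function. Let $n_+\geq0$ be its number of poles, counted with multiplicity. Then $\psi=\psi_Y+F-\bar\pi$, where $Y$ is a L\'evy process without positive jumps, and so $\psi$ is meromorphic in $\{\Re\theta>0\}$. Put
\[
N=n_+\ \text{ if $Y$ has nonincreasing paths},\qquad N=n_++1\ \text{ otherwise}.
\]

The following facts are proved in Lemma~\ref{lem:rational}. For $p>0$, the function $\psi-p$ has $N$ zeros in $\{\Re\theta>0\}$. Write the sum of the principal parts of $1/(\psi-p)$ at these zeros as $\bal(\theta-\Theta)^{-1}\bbe$, with a row vector $\bal$, an $N\times N$ matrix $\Theta$ and a column vector $\bbe$. If the zeros $\theta_i$ are simple, one can take
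\[
\bal=(1,\dots,1),\qquad\Theta=\operatorname{diag}(\theta_i),\qquad\bbe=\big(1/\psi'(\theta_i)\big)_{i\leq N}.
\]
If $N=n_++1$, there is a locally bounded function $W^{(p)}$, zero on $(-\infty,0)$, such that
\begin{equation}\label{eq:scale}
\begin{aligned}
\int_0^\infty\ee^{-\theta x}W^{(p)}(x)\dd x&=\frac1{\psi(\theta)-p}\quad\text{for large }\theta,\\
U_p(\dd z)&=\big\{\bal\ee^{-z\Theta}\bbe-W^{(p)}(-z)\big\}\dd z .
\end{aligned}
\end{equation}
For a spectrally negative process, $N=1$ and $W^{(p)}$ is the usual scale function.

\section{Main results}\label{sec:main}

Fix a partition $I_0<I_1<\dots<I_m$ of $\R$ into intervals of positive length, with $m\geq1$. Each endpoint may belong to either of its two intervals. Let
\[
\mathbf A_t=\Big(\int_0^t\ind_{I_j}(X_s)\dd s\Big)_{0\leq j\leq m}.
\]
Given rates $\bp=(p_0,\dots,p_m)\in(0,\infty)^{m+1}$, put $p_*=\min_jp_j$ and $\omega=\sum_jp_j\ind_{I_j}$. Then \eqref{eq:G} is the Laplace transform of the law of $(X_t,\mathbf A_t)$ in both $t$ and $\mathbf A_t$. The $j$th cut point separates the half-lines
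\[
B_j^-=I_0\cup\dots\cup I_{j-1}\qquad\text{and}\qquad B_j^+=I_j\cup\dots\cup I_m .
\]
Their indicators are denoted by $\ind_j^-$ and $\ind_j^+$, and $B_0^-=B_{m+1}^+=\emptyset$.

A \emph{walk} is a sequence $w=(j_1,\dots,j_n)$ in $\{1,\dots,m\}$ with $n\geq1$, $j_1=1$ and $|j_{k+1}-j_k|=1$. With $j_0=0$, let $\epsilon_k\in\{+,-\}$ be the sign of $j_k-j_{k-1}$. Let $\ell(w)$ be the number of runs of equal signs in $(\epsilon_1,\dots,\epsilon_n)$. A run has at most $m$ steps, so at most $(m+1)^M$ walks satisfy $\ell(w)\leq M$.

Let $d$ be the least length of $I_1,\dots,I_{m-1}$, with $d=\infty$ if $m=1$. Put $\tau_0=0$ and
\[
\tau_{k+1}=\inf\{s>\tau_k:|X_s-X_{\tau_k}|\geq d/2\}.
\]
We call the intervals $[\tau_k,\tau_{k+1})$ \emph{stages}, and we let $M_t=\#\{k\geq0:\tau_k\leq t\}$, which is finite. Two values of $X$ in the same stage differ by less than $d$. During a stage, $X$ therefore stays in $I_{j-1}\cup I_j$ for some $j$. Finally, set
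\[
\varrho(\theta)=\E[\ee^{-\theta\tau_1}],\qquad \kappa=(m+1)(2m+1).
\]
Since $\tau_1>0$, we have $\varrho(\theta)\to0$ as $\theta\to\infty$.

\subsection{A pathwise decomposition}

Fix $t>0$ and a path of $X$. We work with Lipschitz functions $\xi$ on $[0,t]$, each given with a version $\xi'$ of its derivative defined at every point. Write $D_j\xi=p_j\xi-\xi'$. When a function is defined by a linear differential equation, $\xi'$ is the version prescribed by that equation. Our basic functions are
\[
\chi(s)=\ee^{-\int_s^t\omega(X_u)\dd u},\qquad\chi_j(s)=\ee^{-p_j(t-s)},
\]
for which $D_j\chi=(p_j-\omega(X))\chi$ and $D_j\chi_j=0$.

Let $\xi(t)=0$ and $1\leq j\leq m$. There is exactly one decomposition $\xi=P_j^+\xi+P_j^-\xi$ into functions vanishing at $t$ such that
\begin{equation}\label{eq:P}
D_{j-1}P_j^+\xi(s)=0\ \text{ if }X_s\in B_j^-,\qquad D_jP_j^-\xi(s)=0\ \text{ if }X_s\in B_j^+ .
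\end{equation}
Indeed, put $\omega_j=p_{j-1}\ind_j^-+p_j\ind_j^+$. Then \eqref{eq:P} is a linear equation of first order for either summand, with solution
\begin{equation}\label{eq:Pint}
P_j^\pm\xi(s)=\int_s^t\ee^{-\int_s^u\omega_j(X_v)\dd v}\,\ind_j^\pm(X_u)\big(\omega_j(X_u)\xi(u)-\xi'(u)\big)\dd u .
\end{equation}
For a walk $w$, define
\[
\xi_w=P_{j_1}^{\epsilon_1}\cdots P_{j_n}^{\epsilon_n}(\chi_{j_n}-\chi_{j_n-1}).
\]

\begin{lemma}\label{lem:path}
\begin{enumerate}
\item[(a)] There are functions $\zeta_1,\dots,\zeta_m$, vanishing at $t$, such that
\begin{align*}
\zeta_j&=\chi_j-\chi_{j-1}+P^+_{j+1}\zeta_{j+1}+P^-_{j-1}\zeta_{j-1},&&1\leq j\leq m,\\
\chi&=\chi_j+P^+_{j+1}\zeta_{j+1}-P_j^-\zeta_j,&&0\leq j\leq m.
\end{align*}
Terms containing $\zeta_0$ or $\zeta_{m+1}$ are omitted.
\item[(b)] We have $\xi_w=0$ if $\ell(w)>M_t$, and $\chi=\chi_0+\sum_w\xi_w$.
\item[(c)] The value $\xi_w(0)$ is a sum of at most $2(2m+1)^{M_t}$ terms $\pm\ee^{-\bp\cdot\ba}$, where $\ba\in[0,\infty)^{m+1}$ has coordinate sum $|\ba|=t$. The signs and the vectors $\ba$ are measurable functions of the path and do not depend on $\bp$.
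\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $0\leq j\leq m$, let $\eta^+_{j+1}$ and $\eta_j^-$ vanish at $t$ and solve
\[
D_j\eta_{j+1}^+=\ind_{j+1}^+(X)D_j\chi,\qquad D_j\eta_j^-=-\ind_j^-(X)D_j\chi .
\]
In particular, $\eta_0^-=\eta_{m+1}^+=0$. Since $D_j\chi(s)=0$ when $X_s\in I_j$, the functions $\chi$ and $\chi_j+\eta_{j+1}^+-\eta_j^-$ have the same image under $D_j$. They agree at $t$, so they are equal. Comparing this identity for $j$ and $j-1$ gives
\[
\zeta_j:=\eta_j^++\eta_j^-=\chi_j-\chi_{j-1}+\eta_{j+1}^++\eta_{j-1}^- .
\]
The pair $\eta_j^\pm$ satisfies the conditions in \eqref{eq:P}. Hence $\eta_j^\pm=P_j^\pm\zeta_j$.

(b) The derivative of a Lipschitz function vanishes almost everywhere on its zero set. So, by \eqref{eq:Pint}, if $P_j^\epsilon\xi(s)\neq0$ then there is $u>s$ with $X_u\in B_j^\epsilon$ and $\xi(u)\neq0$. By induction, if $P_{j_1}^{\epsilon_1}\cdots P_{j_n}^{\epsilon_n}\xi\not\equiv0$, then there are times $s_1<\dots<s_n\leq t$ with $X_{s_k}\in B_{j_k}^{\epsilon_k}$.

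When $\epsilon_k\neq\epsilon_{k+1}$, the two corresponding half-lines are separated by one of $I_1,\dots,I_{m-1}$. Then $s_k$ and $s_{k+1}$ lie in different stages. It follows that $\ell(w)\leq M_t$, whatever the function $\xi$.

Now start from $\chi=\chi_0+P_1^+\zeta_1$ and substitute the first identity of (a) repeatedly. After $n$ substitutions we obtain the $\xi_w$ with $w$ of length at most $n$, and remainders $P_{j_1}^{\epsilon_1}\cdots P_{j_{n+1}}^{\epsilon_{n+1}}\zeta_{j_{n+1}}$. These remainders vanish once $n\geq mM_t$.

(c) Put $\xi_{n+1}=\chi_{j_n}-\chi_{j_n-1}$ and $\xi_k=P_{j_k}^{\epsilon_k}\xi_{k+1}$, so that $\xi_1=\xi_w$. Say that a value at time $s$ has \emph{size} $c$ if it is a sum of at most $c$ terms as in the statement, with $|\ba|=t-s$. Every $\xi_k(t)$ has size $2$.

Let $[u,v)$ be a stage, cut off at $t$, during which $X$ stays in $I_{j-1}\cup I_j$. Suppose that every $\xi_k(v)$ has size $c\geq2$. It suffices to show that every $\xi_k(u)$ has size $(2m+1)c$. Put
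\[
E_i(s)=\exp\Big(-\int_s^v\omega_i(X_r)\dd r\Big).
\]
Then $E_i(u)$ is a single term $\ee^{-\bp\cdot\ba}$ with $|\ba|=v-u$. The $k$th step of $w$ is of one of three kinds, and the identities below hold on $[u,v]$.

\emph{First kind: $j_k\neq j$ and the step moves away from $j$.} The path avoids $B_{j_k}^{\epsilon_k}$, so $\xi_k=E_{j_k}\xi_k(v)$. Thus $\xi_k(u)$ has size $c$.

\emph{Second kind: $j_k\neq j$ and the step moves towards $j$.} The path stays in $B_{j_k}^{\epsilon_k}$, so
\[
\xi_k=\xi_{k+1}+E_{j_k}\cdot(\xi_k-\xi_{k+1})(v).
\]
The size of $\xi_k(u)$ exceeds that of $\xi_{k+1}(u)$ by at most $2c$.

\emph{Third kind: $j_k=j$.} We can write $\xi_{k+1}=f^++f^-$ on the stage, where $D_{j-1}f^+=0$, $D_jf^-=0$, and both $f^\pm(v)$ have size $c$. If $k=n$, take $f^+=-\chi_{j-1}$ and $f^-=\chi_j$. If $k<n$, step $k+1$ is of the first kind, and $\omega_{j_{k+1}}(X)$ is constant on the stage, equal to $p_{j-1}$ or to $p_j$. So one of $f^\pm$ can be taken to be $\xi_{k+1}$ and the other to be $0$. The pair $f^\pm$ satisfies the conditions in \eqref{eq:P} on the stage. Therefore
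\[
\xi_k=f^{\epsilon_k}+E_j\cdot(\xi_k-f^{\epsilon_k})(v),
\]
and $\xi_k(u)$ has size $3c$.

Finally, $\xi_{n+1}(u)$ has size $2$, and at most $m-1$ consecutive steps are of the second kind. So every $\xi_k(u)$ has size $3c+2(m-1)c=(2m+1)c$. The recursion builds the signs and vectors from the stages and their occupation times, so they are measurable and free of $\bp$.
\end{proof}

\subsection{The joint distribution for an arbitrary L\'evy process}

For $1\leq j\leq m$, put $\varphi_j^\pm=\varphi^\pm_{p_{j-1},p_j}$ and
\[
Q_j=U_{p_j}\varphi_j^+,\qquad R_j=(p_{j-1}-p_j)\,U_{p_j}\varphi_j^- .
\]
By \eqref{eq:extrema}, $Q_j$ is a multiple of the law of an independent sum $\overline X_{\mathbf e_{p_{j-1}}}+\underline X_{\mathbf e_{p_j}}$. The same holds for $R_j$ with supremum and infimum exchanged. For $1\leq j<m$, put
\[
J_{j+1,j}=\varphi_j^+\varphi_{j+1}^-,\qquad J_{j,j+1}=(\varphi_j^+\varphi_{j+1}^-)^{-1}.
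\]
To each walk we attach the kernel
\begin{equation}\label{eq:Gw}
G_w=Q_1\,\ind_{j_1}^{\epsilon_1}\,J_{j_1,j_2}\,\ind_{j_2}^{\epsilon_2}\cdots J_{j_{n-1},j_n}\,\ind_{j_n}^{\epsilon_n}\,R_{j_n}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $X$ be any real L\'evy process.
\begin{enumerate}
\item[(i)] For all $t>0$ and $x\in\R$,
\begin{equation}\label{eq:law}
\Prob_x(X_t\in\dd y,\mathbf A_t\in\dd\ba)=\Prob_x(X_t\in\dd y)\,\delta_{(t,0,\dots,0)}(\dd\ba)+\sum_w\Lambda_w(t,x;\dd y,\dd\ba).
\end{equation}
Here $\Lambda_w(t,x;\cdot)$ is a finite signed measure carried by $\{|\ba|=t\}$, and for every $\bp$,
\begin{equation}\label{eq:LT}
\int_0^\infty\Big(\int_{\ba}\ee^{-\bp\cdot\ba}\Lambda_w(t,x;\dd y,\dd\ba)\Big)\dd t=G_w(x,\dd y).
\end{equation}
For all $n\geq0$ and all $\theta>0$ with $\kappa\varrho(\theta)<1$, the total variation norms satisfy
\begin{equation}\label{eq:TV}
\sum_{\ell(w)>n}\|\Lambda_w(t,x;\cdot)\|\leq2\kappa\,\ee^{\theta t}\,\frac{(\kappa\varrho(\theta))^n}{1-\kappa\varrho(\theta)} .
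\end{equation}
\item[(ii)] If $\kappa\varrho(p_*)<1$, then
\[
G=U_{p_0}+\sum_wG_w,\qquad
\sum_{\ell(w)>n}\|G_w\|\leq\frac{2\kappa}{p_*}\,\frac{(\kappa\varrho(p_*))^n}{1-\kappa\varrho(p_*)} .
\]
\item[(iii)] For every $\bp$, the tridiagonal system
\begin{equation}\label{eq:system}
Z_j=R_j+J_{j,j+1}\ind_{j+1}^+Z_{j+1}+J_{j,j-1}\ind_{j-1}^-Z_{j-1},\qquad1\leq j\leq m,
\end{equation}
has a unique solution in bounded kernels. For each $0\leq j\leq m$,
\begin{equation}\label{eq:GZ}
G=U_{p_j}+Q_{j+1}\ind_{j+1}^+Z_{j+1}-Q_j\ind_j^-Z_j .
\end{equation}
Terms containing $Z_0$ or $Z_{m+1}$ are omitted.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item If $m=1$ there is only one walk, and $G=U_{p_0}+Q_1\ind_1^+R_1$. This solves the half-line problem of \cite{WZY}, compound Poisson processes included.
\item The bound in (ii) depends on the rates only through $p_*$, and \eqref{eq:TV} does not involve them at all. Expansions in powers of $\omega-p$, such as Kac's moment series, deteriorate as the differences between the rates grow.
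\item The constant $\kappa$ is crude, and we do not know whether the series in (ii) converges for all positive rates. This does not affect the identification of the law, since (i) and (iii) are unconditional.
\end{enumerate}
\end{remark}

For the quantity \eqref{eq:GR}, no restriction on the rates is needed. Fix $a<b$, $p>0$ and $q>-p$, and write
\[
U=U_{p+q},\qquad\phi_\pm=\varphi^\pm_{p,p+q},\qquad\ind_-=\ind_{(-\infty,a]},\qquad\ind_+=\ind_{[b,\infty)},
\]
\[
\cN_+=q\,\ind_-\,U\phi_-^2\,\ind_+,\qquad\cN_-=q\,\ind_+\,U\phi_+^2\,\ind_- .
\]

\begin{corollary}\label{cor:interval}
For every L\'evy process, the kernel \eqref{eq:GR} equals
\begin{equation}\label{eq:interval}
U+q\begin{pmatrix}U\phi_+&U\phi_-\end{pmatrix}
\sum_{n=0}^\infty\begin{pmatrix}0&\cN_+\\ \cN_-&0\end{pmatrix}^{\!n}
\begin{pmatrix}\ind_-U\phi_-\\ \ind_+U\phi_+\end{pmatrix}.
\end{equation}
The series converges in norm. More precisely, with $p_*=\min(p,p+q)$, the spectral radius of $\cN_+\cN_-$ is at most
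\[
\Prob\big(\overline X_{\mathbf e_{p_*}}\geq b-a\big)\,\Prob\big(\underline X_{\mathbf e_{p_*}}\leq a-b\big)<1 .
\]
\end{corollary}

\begin{proof}
Take $m=2$, $I_1=(a,b)$ and $\bp=(p,p+q,p)$. By \eqref{eq:fact}, we have $(\phi_+\phi_-)^{-1}=\delta-qU$ and
\begin{gather*}
Q_1=U\phi_+,\qquad Q_2=U\phi_-,\qquad R_1=-qQ_2,\qquad R_2=qQ_1,\\
J_{1,2}=\phi_-\phi_+^{-1}=\phi_-^2(\delta-qU),\qquad J_{2,1}=\phi_+\phi_-^{-1}=\phi_+^2(\delta-qU).
\end{gather*}
By \eqref{eq:tri}, $\cN_+=-\ind_-J_{1,2}\ind_+$ and $\cN_-=-\ind_+J_{2,1}\ind_-$. Put $Y_-=-\ind_-Z_1$ and $Y_+=\ind_+Z_2$. Then Theorem~\ref{thm:main}(iii), with $j=1$ in \eqref{eq:GZ}, gives
\begin{equation}\label{eq:Y}
\begin{gathered}
Y_-=q\ind_-Q_2+\cN_+Y_+,\qquad Y_+=q\ind_+Q_1+\cN_-Y_-,\\
G=U+Q_1Y_-+Q_2Y_+ .
\end{gathered}
\end{equation}
So \eqref{eq:interval} follows from the bound on the spectral radius, which we now prove. The case $q=0$ is trivial.

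If $q>0$, set
\[
\Gamma_\pm=\ind_\mp\,\phi_\pm(1-\ind_\mp)\phi_\pm^{-1}\,\ind_\pm=-\phi_\pm\ind_\mp\phi_\pm^{-1}\ind_\pm .
\]
By \eqref{eq:tri}, $\phi_\mp\ind_\pm=\ind_\pm\phi_\mp\ind_\pm$. Hence $\phi_\pm\cN_\pm=\Gamma_\pm\phi_\mp\ind_\pm$, and for $n\geq1$,
\[
(\cN_+\cN_-)^n=\phi_+^{-1}(\Gamma_+\Gamma_-)^n\phi_+\ind_- .
\]
If $q<0$, set $\Gamma_\pm=\ind_\mp\phi_\pm^{-1}\ind_\pm\phi_\pm$. By \eqref{eq:tri}, $\ind_\mp\phi_\mp=\ind_\mp\phi_\mp\ind_\mp$. Hence $\cN_\pm\phi_\pm=-\ind_\mp\phi_\mp\Gamma_\pm$, and
\[
(\cN_+\cN_-)^n=\ind_-\phi_-(\Gamma_+\Gamma_-)^n\phi_-^{-1}.
\]

In both cases, Lemma~\ref{lem:ladder} shows that $\Gamma_+$ is a positive kernel. Its mass is at most the probability that the ascending renewal process of that lemma, started in $(-\infty,a]$, reaches $[b,\infty)$. Thus $\|\Gamma_+\|\leq\Prob(\overline X_{\mathbf e_{p_*}}\geq b-a)$, which is less than $1$ by right-continuity of the paths. The bound for $\Gamma_-$ is symmetric.
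\end{proof}

\subsection{Closed formulas}

Suppose that $X$ has rational positive jumps with $N=n_++1$. Let $\omega=p+V$, where $p>0$, the function $V$ is bounded, Borel and compactly supported, and $\inf\omega>0$. With the notation of Section~\ref{sec:rational}, let $\cW$ be the locally bounded solution of the scalar Volterra equation
\[
\cW(x,y)=W^{(p)}(x-y)+\int_\R W^{(p)}(x-z)V(z)\cW(z,y)\dd z .
\]
It vanishes for $x<y$. Define a row vector, a column vector and an $N\times N$ matrix by
\begin{align*}
\bH(x)&=\bal\ee^{x\Theta}+\int_\R\cW(x,z)V(z)\,\bal\ee^{z\Theta}\dd z,\\
\widetilde\bH(y)&=\ee^{-y\Theta}\bbe+\int_\R\ee^{-z\Theta}\bbe\,V(z)\cW(z,y)\dd z,\\
\Delta&=\mathrm{Id}+\int_\R\ee^{-z\Theta}\bbe\,V(z)\bH(z)\dd z .
\end{align*}

\begin{theorem}\label{thm:closed}
Under these assumptions, $\Delta$ is invertible and
\begin{equation}\label{eq:closed}
G(x,\dd y)=\big\{\bH(x)\Delta^{-1}\widetilde\bH(y)-\cW(x,y)\big\}\dd y .
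\end{equation}
If $V=q\ind_{(a,b)}$, then
\begin{multline}\label{eq:Wexplicit}
\cW(x,y)=W^{(p)}(x-y)+q\int_a^bW^{(p)}(x-z)W^{(p)}(z-y)\dd z\\
+q^2\int_a^b\!\!\int_a^bW^{(p)}(x-z)W^{(p+q)}(z-z')W^{(p)}(z'-y)\,\dd z'\dd z .
\end{multline}
\end{theorem}

For $N=1$ and $V=q\ind_{(0,b)}$, formula \eqref{eq:closed} is \cite[Theorem 1]{GR}, in the equivalent form given in \cite[Section 3.1]{LP}. The Volterra kernel $\cW$ is the one introduced in \cite{LP}. For phase-type positive jumps, a formula with matrix-valued scale functions should also follow from \cite{CKLP} by an embedding.

On $\{x<y\}$, the density in \eqref{eq:closed} is a sum of $N$ products of a function of $x$ and a function of $y$. The next theorem shows that this property characterizes the class.

\begin{theorem}\label{thm:rank}
Let $X$ be any real L\'evy process, let $\omega$ be bounded and Borel with $\inf\omega>0$, and let $c\in\R$. The operator $\ind_{(-\infty,c)}\,G\,\ind_{[c,\infty)}$ has rank $N$ if $X$ has rational positive jumps. Otherwise it has infinite rank.
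\end{theorem}

In particular, a single product, as in \cite{GR}, occurs only when $N\leq1$. Applying Theorems~\ref{thm:closed} and~\ref{thm:rank} to $-X$ gives the corresponding statements for negative jumps.

\section{Pricing step options}\label{sec:options}

\subsection{General case}

Let $r$ be the interest rate and suppose that $\E[\ee^{X_1}]=\ee^r$. Under the measure $\Prob^*$ with density $\ee^{X_t-rt}$ on $\sigma(X_s,s\leq t)$, the process $X$ is again a L\'evy process. In this section all kernels, and the function $\varrho$, are computed under $\Prob^*$. Let $C(T)$ be the price of the payoff \eqref{eq:payoff}, and put $f(y)=(S_0-K\ee^{-y})_+$.

\begin{corollary}
For $p>0$ and $p_j=p+\rho_j$, we have $\int_0^\infty\ee^{-pT}C(T)\dd T=Gf(0)$. Moreover, for each $n\geq0$ there is a function $C_n$ with Laplace transform
\[
U_{p_0}f(0)+\sum_{\ell(w)\leq n}G_wf(0)
\]
such that, for all $T>0$ and all $\theta>0$ with $\kappa\varrho(\theta)<1$,
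\[
|C(T)-C_n(T)|\leq2\kappa S_0\,\ee^{\theta T}\frac{(\kappa\varrho(\theta))^n}{1-\kappa\varrho(\theta)} .
\]
This bound is uniform in the strike and in the knock-out rates.
\end{corollary}

\begin{proof}
The change of measure gives $C(T)=\E^*[\ee^{-\boldsymbol\rho\cdot\mathbf A_T}f(X_T)]$, where $\boldsymbol\rho=(\rho_0,\dots,\rho_m)$. The function $\ee^{-\boldsymbol\rho\cdot\ba}f(y)$ lies between $0$ and $S_0$. Integrate it against \eqref{eq:law}, and define $C_n$ by keeping only the walks with $\ell(w)\leq n$. Then apply \eqref{eq:LT} and \eqref{eq:TV}.
\end{proof}

\subsection{Particular case of completely monotone potential densities}

Consider a single corridor $(a,b)$, with the notation of Corollary~\ref{cor:interval}. Suppose that, on $\{\pm z>0\}$, the measure $U$ has density $\int_{(0,\infty)}\ee^{-s|z|}\mathsf m_\pm(\dd s)$ for positive measures $\mathsf m_\pm$. This holds for meromorphic L\'evy processes \cite{KKP}, where $\mathsf m_\pm$ are discrete and carried by the absolute values of the roots of $\psi=p+q$.

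Convolution with $\phi_\mp$ multiplies $\ee^{-s|z|}$, on $\{\pm z>0\}$, by $\widehat\phi_\mp(\pm s)$. Put
\[
v_-(s)=\int_{-\infty}^a\ee^{-s(a-y)}Y_-f(y)\dd y,\qquad v_+(s)=\int_b^\infty\ee^{-s(y-b)}Y_+f(y)\dd y .
\]
Define $v^0_-$ and $v^0_+$ in the same way, with $qU\phi_-f$ in place of $Y_-f$ and $qU\phi_+f$ in place of $Y_+f$. By Fubini's theorem, \eqref{eq:Y} becomes
\[
v_\mp(s)=v^0_\mp(s)+q\int\frac{\ee^{-(b-a)s'}\,\widehat\phi_\mp(\pm s')^2}{s+s'}\,v_\pm(s')\,\mathsf m_\pm(\dd s'),
\]
and, for $a<x<b$,
\begin{multline*}
Gf(x)=Uf(x)+\int\ee^{-s(x-a)}\widehat\phi_+(-s)v_-(s)\,\mathsf m_-(\dd s)\\
+\int\ee^{-s(b-x)}\widehat\phi_-(s)v_+(s)\,\mathsf m_+(\dd s).
\end{multline*}
Iterating the equations for $v_\pm$ reproduces \eqref{eq:interval}, so the iteration converges geometrically. For meromorphic processes, each step is a multiplication by a Cauchy matrix with exponentially damped columns.

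\appendix

\section{Technical results}

\begin{lemma}\label{lem:ladder}
Let $0<p<\lambda$ and $\varphi=\varphi^+_{p,\lambda}$. Then $\varphi=\sum_{k\geq0}h^k$, where $h$ is a positive measure on $(0,\infty)$ of mass less than $1$. Consider the terminating renewal process with steps $h$.
\begin{enumerate}
\item[(a)] Its first entrance kernel into an upper half-line $B$ is $\varphi\ind_B\varphi^{-1}$.
\item[(b)] Started at $0$, it reaches $[u,\infty)$ with probability at most $\Prob(\overline X_{\mathbf e_p}\geq u)$.
\end{enumerate}
The same holds for $\varphi^-_{p,\lambda}$, with $h$ on $(-\infty,0]$, lower half-lines and $\underline X$.
\end{lemma}

\begin{proof}
Let $(\Sigma_n)$ be a random walk with step law $\lambda U_\lambda$, and let $z=1-p/\lambda$. Then $\Sigma_n$ is distributed as $X$ at an independent Erlang time, and summing the Erlang densities gives
\[
\sum_{n\geq1}\frac{z^n}n\Prob(\Sigma_n\in\cdot)=\nu_{p,\lambda}.
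\]
The Spitzer--Baxter identity \cite[XVIII.3]{Feller} now states that $\varphi^{-1}=\delta-h$ with $h=\E[z^\sigma;\Sigma_\sigma\in\cdot]$, where $\sigma$ is the first strict ascending ladder epoch. For $\varphi^-_{p,\lambda}$, use the first weak descending ladder epoch.

By \eqref{eq:tri},
\[
\varphi\ind_B\varphi^{-1}=\varphi\ind_B\varphi^{-1}\ind_B=\ind_B+\varphi\ind_{B^c}h\ind_B .
\]
The right-hand side is the entrance kernel, split according to the last position outside $B$. This proves (a).

The final position of the renewal process has law $\varphi/\varphi(\R)$. By \eqref{eq:extrema}, adding to it an independent copy of $\overline X_{\mathbf e_\lambda}\geq0$ gives the law of $\overline X_{\mathbf e_p}$. This proves (b).
\end{proof}

The next lemma is a variant of results of Lewis and Mordecki \cite{LM}.

\begin{lemma}\label{lem:rational}
Let $X$ have rational positive jumps, and let $p>0$. Then $\psi-p$ has $N$ zeros in $\{\Re\theta>0\}$, counted with multiplicity, and $U_p(\dd z)=\bal\ee^{-z\Theta}\bbe\,\dd z$ on $(0,\infty)$. If $N=n_++1$, then \eqref{eq:scale} holds.
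\end{lemma}

\begin{proof}
Put $g=p+\bar\pi-\psi_Y$. Then $1/g$ is the transform of the $(p+\bar\pi)$-potential measure $U^Y$ of $Y$. If $Y$ is nonincreasing, $U^Y$ is carried by $(-\infty,0]$. Otherwise $U^Y$ has a locally bounded density, which on $(0,\infty)$ is a positive multiple of a decaying exponential. This is \cite[Corollary 8.9]{Kyprianou}, and it is immediate for a pure drift.

Hence, on $\{\Re\theta\geq0\}$, the function $1/g$ is bounded, apart from one simple pole in the second case. So $g$ has $N-n_+$ zeros there and is bounded away from $0$ at infinity. On the imaginary axis, $|F|\leq\bar\pi<\Re g$. Also, $F$ vanishes at infinity, and its $n_+$ poles lie in $\{\Re\theta>0\}$. By Rouch\'e's theorem on large half-discs, $p-\psi=g-F$ has $N$ zeros in this half-plane. Moreover, $1/(p-\psi)$ is bounded at infinity there.

The finite measure $U_p(\dd z)-\ind_{\{z>0\}}\bal\ee^{-z\Theta}\bbe\,\dd z$ has transform
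\[
\bal(\theta-\Theta)^{-1}\bbe-\frac1{\psi(\theta)-p}.
\]
This function is bounded and analytic in $\{\Re\theta>0\}$ and continuous up to the boundary. By the Paley--Wiener theorem, the measure is carried by $(-\infty,0]$. So $U_p$ has the stated form on $(0,\infty)$, and the last display equals $\int_{(-\infty,0]}\ee^{\theta z}U_p(\dd z)$ for $\Re\theta>0$.

Let $N=n_++1$ and $\Pi_+=\Pi|_{(0,\infty)}$. We have $U_p=U^Y+U^Y\Pi_+U_p$, and $\Pi_+$ has a bounded density. So $U_p$ has a locally bounded density $u_p$. The function $W^{(p)}(x)=\bal\ee^{x\Theta}\bbe-u_p(-x)$, $x\geq0$, then satisfies \eqref{eq:scale}.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Step 1: algebra.} For $0\leq j\leq m$, put $\gamma_j=\delta+(p_j-p_0)U_{p_0}$. By \eqref{eq:fact},
\[
\gamma_j^{-1}=\delta+(p_0-p_j)U_{p_j},\qquad U_{p_0}\gamma_j^{-1}=U_{p_j},\qquad\gamma_j=\gamma_{j-1}\varphi_j^+\varphi_j^- .
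\]
For $1\leq j\leq m$, we may therefore define an invertible measure $g_j$ by
\begin{equation}\label{eq:g}
g_j^{-1}=(\varphi_j^+)^{-1}\gamma_j=\varphi_j^-\gamma_{j-1}.
\end{equation}
From \eqref{eq:g} and \eqref{eq:fact}, for $|i-j|=1$,
\begin{equation}\label{eq:alg}
\begin{gathered}
U_{p_0}g_j=Q_j,\qquad g_i^{-1}g_j=J_{i,j},\\
g_j^{-1}(\gamma_j^{-1}-\gamma_{j-1}^{-1})=(\varphi_j^+)^{-1}-\varphi_j^-=R_j .
\end{gathered}
\end{equation}

\emph{Step 2: transforms of the pathwise terms.} Call $\xi$ \emph{admissible} if $\xi(s)$ and $\xi'(s)$ are measurable functionals of $t-s$ and $(X_{s+u})_{0\leq u\leq t-s}$, bounded by $\ee^{-p_*(t-s)}$ times a polynomial in $t-s$. The functions $\chi$, $\chi_j$ and $\zeta_j$ are admissible. By \eqref{eq:Pint}, the operators $P_j^\pm$ preserve admissibility. For such $\xi$, define the bounded kernels
\[
\cL\xi(x,\dd y)=\int_0^\infty\E_x[\xi(0);X_t\in\dd y]\,\dd t,\qquad\cD\xi=\cL(D_0\xi).
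\]
Thus $\cL\chi=G$ and $\cL\chi_j=U_{p_j}$. If $\xi(t)=0$, then $\xi(0)=\int_0^t\ee^{-p_0s}D_0\xi(s)\dd s$. The Markov property at time $s$ gives
\begin{equation}\label{eq:LD}
\cL\xi=U_{p_0}\cD\xi,\qquad\text{and hence}\qquad\cL(D_j\xi)=\gamma_j\cD\xi .
\end{equation}

Since $X_0=x$ under $\Prob_x$, the conditions \eqref{eq:P} at $s=0$ yield
\[
\ind_j^-\gamma_{j-1}\cD P_j^+\xi=0,\qquad\ind_j^+\gamma_j\cD P_j^-\xi=0 .
\]
By \eqref{eq:tri}, we have $\ind_j^-\varphi_j^-=\ind_j^-\varphi_j^-\ind_j^-$ and $\ind_j^+(\varphi_j^+)^{-1}=\ind_j^+(\varphi_j^+)^{-1}\ind_j^+$. The two expressions in \eqref{eq:g} therefore give
\[
\ind_j^-g_j^{-1}\cD P_j^+\xi=0,\qquad\ind_j^+g_j^{-1}\cD P_j^-\xi=0 .
\]
The two kernels $g_j^{-1}\cD P_j^\pm\xi$ add up to $g_j^{-1}\cD\xi$. We conclude that
\begin{equation}\label{eq:key}
\cD P_j^\pm\xi=g_j\,\ind_j^\pm\,g_j^{-1}\,\cD\xi .
\end{equation}
Also, $D_0\chi_j=(p_0-p_j)\chi_j$, so that
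\begin{equation}\label{eq:source}
\cD(\chi_j-\chi_{j-1})=\gamma_j^{-1}-\gamma_{j-1}^{-1}=g_jR_j .
\end{equation}
Combining \eqref{eq:alg}--\eqref{eq:source}, we obtain $\cL\xi_w=G_w$ for every walk $w$.

\emph{Step 3: parts (i) and (ii).} By Lemma~\ref{lem:path}(c), $\xi_w(0)=\int\ee^{-\bp\cdot\ba}\mu_w(\dd\ba)$ for a random signed measure $\mu_w$ on $\{|\ba|=t\}$. This measure does not depend on $\bp$, and its total variation is at most $2(2m+1)^{M_t}$. By Lemma~\ref{lem:path}(b) and uniqueness of Laplace transforms, $\mu_w=0$ for $\ell(w)>M_t$, and
\[
\delta_{\mathbf A_t}=\delta_{(t,0,\dots,0)}+\sum_w\mu_w .
\]
At most $(m+1)^{M_t}$ walks contribute to this sum. Therefore
\begin{equation}\label{eq:tail}
\E_x\sum_{\ell(w)>n}\|\mu_w\|\leq2\,\E\big[\kappa^{M_t};M_t>n\big]\leq2\sum_{k\geq n}\kappa^{k+1}\Prob(\tau_k\leq t).
\end{equation}
By the strong Markov property, $\E[\ee^{-\theta\tau_k}]=\varrho(\theta)^k$. Hence
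\[
\Prob(\tau_k\leq t)\leq\ee^{\theta t}\varrho(\theta)^k,\qquad\int_0^\infty\ee^{-\theta t}\Prob(\tau_k\leq t)\dd t=\frac{\varrho(\theta)^k}{\theta}.
\]

Set $\Lambda_w(t,x;\dd y,\dd\ba)=\E_x[\mu_w(\dd\ba);X_t\in\dd y]$. The inequality for $\Prob(\tau_k\leq t)$ and \eqref{eq:tail} give \eqref{eq:TV}, and then \eqref{eq:law} follows by dominated convergence. Identity \eqref{eq:LT} is the relation $\cL\xi_w=G_w$. This proves (i).

For (ii), note that $|\xi_w(0)|\leq\ee^{-p_*t}\|\mu_w\|$. Integrating \eqref{eq:tail} against $\ee^{-p_*t}\dd t$ gives the stated bound. It also allows us to apply $\cL$ term by term in Lemma~\ref{lem:path}(b).

\emph{Step 4: part (iii).} Put $Z_j=g_j^{-1}\cD\zeta_j$. Apply $g_j^{-1}\cD$ to the first identity of Lemma~\ref{lem:path}(a), and apply $\cL$ to the second. By \eqref{eq:alg}--\eqref{eq:source}, we obtain \eqref{eq:system} and \eqref{eq:GZ}.

For uniqueness, it suffices to show that bounded functions $z_1,\dots,z_m$ solving the homogeneous system vanish. Put $y_j^\pm=g_j\ind_j^\pm z_j$ and $y_0^-=y_{m+1}^+=0$. The system reads
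\[
y_j^++y_j^-=y_{j+1}^++y_{j-1}^- ,
\]
so $y=y_{j+1}^+-y_j^-$ does not depend on $j\in\{0,\dots,m\}$. By \eqref{eq:g},
\[
\gamma_jy_{j+1}^+=(\varphi_{j+1}^-)^{-1}\ind_{j+1}^+z_{j+1},\qquad\gamma_jy_j^-=\varphi_j^+\ind_j^-z_j .
\]
By \eqref{eq:tri}, the first function vanishes off $B_{j+1}^+$ and the second vanishes off $B_j^-$. Thus $\gamma_jy=0$ on $I_j$ for each $j$, that is,
\[
y+(\omega-p_0)U_{p_0}y=0 .
\]
Applying $G$ and using \eqref{eq:res}, we get $U_{p_0}y=0$, and so $y=0$. Then $\gamma_jy_{j+1}^+=\gamma_jy_j^-$. The two sides vanish off disjoint sets, so both are zero. Since $\gamma_j$ and $g_j$ are invertible, every $z_j$ vanishes. \qed

\subsection{Proof of Theorem~\ref{thm:closed}}

Let $W$ be the integral operator with kernel $W^{(p)}(x-y)$. This kernel is locally bounded and vanishes for $x<y$. So the series $\cW=\sum_{k\geq0}W(VW)^k$ converges locally uniformly, and $\mathrm{Id}+\cW V$ is the inverse of $\mathrm{Id}-WV$ on locally bounded functions.

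We first show that $\Delta$ is invertible. Suppose that $\Delta\bv=0$, and put $u=\bH\bv$. Then
\[
\bv=-\int\ee^{-z\Theta}\bbe\,V(z)u(z)\dd z,\qquad u(x)=\bal\ee^{x\Theta}\bv+WVu(x).
\]
By \eqref{eq:scale}, this says that $u=-U_p(Vu)$. By \eqref{eq:res},
\[
U_p(Vu)=G\big(Vu+VU_p(Vu)\big)=0 .
\]
So $u=0$, and then $\bv=0$.

Now let $f$ be bounded with compact support, and put $u=Gf$. By \eqref{eq:res}, $u=U_p(f-Vu)$. By \eqref{eq:scale},
\[
u(x)=\bal\ee^{x\Theta}\bv-Wf(x)+WVu(x),\qquad\bv:=\int\ee^{-z\Theta}\bbe\,(f-Vu)(z)\dd z .
\]
Solving the Volterra equation gives $u=\bH\bv-\cW f$. Inserting this in the definition of $\bv$ gives $\Delta\bv=\int\widetilde\bH(y)f(y)\dd y$. This proves \eqref{eq:closed}.

Finally, let $V=q\ind_{(a,b)}$. Taking Laplace transforms shows that
\[
W^{(p+q)}=W^{(p)}+qW^{(p)}*W^{(p+q)}.
\]
Hence $\cW(z,z')=W^{(p+q)}(z-z')$ for $z,z'\in(a,b)$. The identity $\cW=W+WVW+WV\cW VW$ then gives \eqref{eq:Wexplicit}. \qed

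\subsection{Proof of Theorem~\ref{thm:rank}}

Write operators as $2\times2$ block matrices, with index $1$ for $(-\infty,c)$ and index $2$ for $[c,\infty)$. We must find $\rk G_{12}$.

\emph{Step 1: the rank does not depend on $\omega$.} This step is a form of the nullity theorem of linear algebra \cite{FM}. Take $\lambda>\sup\omega$ and put $H=\mathrm{Id}-U_\lambda(\lambda-\omega)$. Since $\|U_\lambda(\lambda-\omega)\|<1$, both $H$ and $H_{11}$ are invertible. Hence so is the Schur complement $H_{22}-H_{21}H_{11}^{-1}H_{12}$, and
\[
(H^{-1})_{12}=-H_{11}^{-1}H_{12}\big(H_{22}-H_{21}H_{11}^{-1}H_{12}\big)^{-1}.
\]
Thus $\rk(H^{-1})_{12}=\rk H_{12}$. By \eqref{eq:res}, $H^{-1}=\mathrm{Id}+G(\lambda-\omega)$. Multiplication by $\lambda-\omega$ is invertible and block diagonal. Therefore
\[
\rk G_{12}=\rk(U_\lambda)_{12}\qquad\text{for all }\lambda>\sup\omega .
\]

\emph{Step 2: rational positive jumps.} By Lemma~\ref{lem:rational} with $p=\lambda$, the operator $(U_\lambda)_{12}$ has kernel $\bal\ee^{x\Theta}\,\ee^{-y\Theta}\bbe$. The rational function $\bal(\theta-\Theta)^{-1}\bbe$ has $N$ poles, so this representation of size $N$ is minimal. The $N$ coordinates of $\bal\ee^{x\Theta}$ are therefore linearly independent on every interval, and so are those of $\ee^{-y\Theta}\bbe$. The rank is $N$.

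\emph{Step 3: the converse.} Suppose that $\rk G_{12}=k<\infty$. Let $f$ be continuous with compact support in $(c,\infty)$, and let $x<c$. By \cite[Corollary 8.9]{Sato},
\[
t^{-1}\E[f(x+X_t)]\longrightarrow\int f(x+z)\Pi(\dd z)\qquad\text{as }t\downarrow0 .
\]
Hence $\lambda^2U_\lambda f(x)$ has the same limit as $\lambda\to\infty$. By Step 1, every determinant $\det[U_\lambda f_i(x_l)]$ of order $k+1$ vanishes for large $\lambda$. This property passes to the limit. So the measures $\Pi(s+\cdot)|_{(0,\infty)}$, $s>0$, span a space of dimension at most $k$.

We finish with Kronecker's argument for Hankel operators. Put $\overline\Pi(z)=\Pi(z,\infty)$. The functions $\overline\Pi(s+\cdot)$, $s>0$, span a finite-dimensional space of right-continuous functions on $(0,\infty)$. Left shifts act on this space as a right-continuous semigroup, which must have the form $(\ee^{uA})_{u\geq0}$. So all its elements solve the linear differential equation with constant coefficients given by the characteristic polynomial of $A$.

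Since $s>0$ is arbitrary, $\overline\Pi$ is an exponential polynomial on $(0,\infty)$. It tends to $0$ at infinity, so its exponents have negative real parts. Hence $\Pi(0,\infty)<\infty$ and $F$ is rational. \qed

\end{document}
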